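# Covariance Estimation from Quadratic Sampling: The Exact Moment Condition and the Optimal Toeplitz Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chi and Goldsmith proved that convex programming recovers every approximately rank-$r$ covariance matrix of size $n\times n$ from $O(nr)$ noisy quadratic measurements with i.i.d. sub-Gaussian sensing entries. Huang and Li recently weakened the tail assumption to $4+\delta$ finite moments. We determine the exact condition. For a centered entry distribution, the guarantee holds if and only if the variance is finite and the modulus is not almost surely constant. When this condition fails, no estimator achieves the guarantee.

For Toeplitz matrices of rank $r$, we reduce the best known number of measurements from $O(r\log^2 n)$ to $O(r\log(en/r))$, again assuming only finite variance. We also show that this order is necessary for stable recovery. Both upper bounds follow from a uniform comparison of empirical and population tail probabilities, which we prove by randomized rounding. The bound for general low-rank matrices extends to sensing vectors with dependent or complex entries.

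## I. Introduction

An $n\times n$ covariance matrix has order $n^2$ entries, but a structured one can be identified from far fewer numbers. This paper concerns two structures.

- *Low rank:* a few directions carry most of the variance. The rank-one case is phase retrieval.
- *Toeplitz and low rank:* the underlying process is stationary and its spectrum consists of a few lines.

The unknown matrix $\Sigma$ is observed through

$$y_i=a_i^\top\Sigma a_i+\eta_i,\qquad i=1,\dots,m,\tag{1}$$

where $a_1,\dots,a_m$ are independent copies of a random vector $a\in\mathbb R^n$ and the noise $\eta$ may be adversarial. We ask which distributions of $a$ permit stable recovery, and how large $m$ must be.

### A. Motivation

*1) Heavy-tailed sensing vectors.* The main theorem of Chen, Chi and Goldsmith [1, Theorem 1] uses the optimal order $nr$ of measurements, but requires sub-Gaussian entries. A physical device may not offer such control over its sensing vectors. Four moments look like a natural limit, since without them even $a^\top e_1e_1^\top a$ has infinite variance. The actual limit turns out to be two.

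*2) Stationary processes.* A positive semidefinite (PSD) Toeplitz matrix of rank $r$ has $O(r)$ parameters. For small $r$, the logarithmic factors therefore account for nearly all of the known sampling requirement.

### B. Contributions

1. **Exact moment condition.** The guarantee of [1, Theorem 1] holds under finite variance, with $m=O(nr)$ and exponentially small failure probability (Theorem 1). Under infinite variance it fails for every estimator (Theorem 2).
2. **Optimal Toeplitz rate.** Stable recovery of all rank-$r$ Toeplitz matrices takes $\Theta(r\log(en/r))$ measurements (Theorems 3 and 4).
3. **Dependent entries.** For general low-rank matrices, a bounded second moment matrix and a small-ball condition suffice (Theorem 5).

We do not revisit the two sparse models of [1].

### C. Related Work

Convex recovery from quadratic measurements was developed for phase retrieval in [4], [5] and extended to higher rank in [1], [6]–[8]. Complex sub-Gaussian entries were treated in [9]. That the PSD constraint can replace the trace penalty was shown in [5], [8], [10].

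The closest results are two papers of Huang and Li. In [2] they obtain $m=O(nr)$ for independent complex entries with $4+\delta$ moments. Their failure probability is exponentially small for nuclear norm minimization, and has polynomially decaying terms for the noise-blind PSD program. In [3] they improve the Toeplitz rate $r\log^{10}n$ of [1] to $r\log^2n$ for sub-Gaussian entries, and settle the conjecture in [1, Remark 2].

Abdalla, de Dios Pont, Ramos and Taylor [11] characterize stable phase retrieval in $L^2$-spans of independent variables. Their theorem needs only second moments, but concerns population norms and rank-one signals. For line spectra observed through Gaussian *linear* measurements, the rate $r\log^2n$ appears in [12], and $r\log n$ appears in [13] under frequency separation.

Our proofs combine several existing ideas. Counting large measurements is the principle of the small-ball method [14]. For sparse vectors, Lecué and Mendelson [15] combine a VC bound with Maurey's sampling argument, following Oliveira [16]. Our rounding lemma adapts the margin argument of Schapire, Freund, Bartlett and Lee [17]. Sign patterns of low-rank matrices were counted in [18], and Gaussian rounding of PSD matrices is used in robust mean estimation in [19]. Our Toeplitz decomposition is modeled on Peller's dyadic description of trace-class Hankel operators [20, Ch. 6]. Theorem 4 uses the packing argument familiar from compressed sensing [21, Ch. 10].

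### D. Organization

Section II states the results. Sections III and IV develop the analysis for general and Toeplitz matrices, respectively. Section V lists open questions. The appendices prove the lemmas, the propositions and the two converse theorems.

### E. Notations

Let $\mathbb S^n$ be the space of real symmetric $n\times n$ matrices and $\mathbb T^n$ its Toeplitz subspace. The Frobenius and nuclear norms are $\|\cdot\|_F$ and $\|\cdot\|_*$. The matrix $\Sigma_r$ keeps the $r$ eigenvalues of $\Sigma$ of largest modulus, and is a best rank-$r$ approximation in both norms. We write $H=H_+-H_-$ for the decomposition into positive and negative parts, and set

$$Q_H(x)=x^\top Hx,\qquad \mathcal A(H)=(Q_H(a_i))_{i\le m}.$$

The law of $a$ is $P$ and the empirical law of $a_1,\dots,a_m$ is $P_m$. The corresponding averages of a function $f$ are $Pf$ and $P_mf$. The letters $C,c$ denote positive universal constants that may change between occurrences. We will use the elementary implication

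$$0\le U\le1,\quad \mathbb EU\ge\alpha\quad\Longrightarrow\quad\mathbb P\{U\ge\alpha/2\}\ge\alpha/2.\tag{2}$$

## II. Convex Programs and Their Performance Guarantees

In the basic sampling model, the entries of $a$ are i.i.d. copies of a variable $z$ with

$$\mathbb Ez=0,\qquad\mathbb Ez^2=1.\tag{3}$$

Suppose that $\Sigma$ lies in a known subspace $\mathcal V\subseteq\mathbb S^n$ and that $\|\eta\|_1\le\epsilon_1$. We consider three programs over $M\in\mathcal V$:

$$\min\ \operatorname{Tr}M\quad\text{subject to}\quad M\succeq0,\ \ \|y-\mathcal A(M)\|_1\le\epsilon_1,\tag{4}$$

$$\min\ \|M\|_*\quad\text{subject to}\quad\|y-\mathcal A(M)\|_1\le\epsilon_1,\tag{5}$$

$$\min\ \|y-\mathcal A(M)\|_1\quad\text{subject to}\quad M\succeq0.\tag{6}$$

Program (4) is the estimator of [1]. Program (5) allows indefinite $\Sigma$, and (6) does not use the noise level.

We say that *uniform recovery of order $r$ holds on $\mathcal V$ with constant $C_2$* if every solution $\hat\Sigma$ of each of these programs satisfies

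$$\|\hat\Sigma-\Sigma\|_F\le\frac{\|\Sigma-\Sigma_r\|_*}{\sqrt r}+C_2\frac{\epsilon_1}{m}.\tag{7}$$

This is required simultaneously for all $\epsilon_1\ge0$, all $\|\eta\|_1\le\epsilon_1$ and all $\Sigma\in\mathcal V$, with $\Sigma\succeq0$ in the case of (4) and (6).

### A. Recovery of Low-Rank Matrices

**Theorem 1.** *Assume (3) and $\mathbb P\{|z|=1\}<1$. There are $c_0,c_1,C_2>0$, depending only on the law of $z$, with the following property. If $1\le r\le n$ and $m\ge c_1nr$, then with probability at least $1-e^{-c_0m}$, uniform recovery of order $r$ holds on $\mathbb S^n$ with constant $C_2$.*

In the converse statements, an estimator is any function of $y$, the sensing vectors and the noise bound.

**Theorem 2.** *Let the entries be i.i.d. with $\mathbb Ez=0$ and $\mathbb Ez^2=\infty$. Fix any $c_1,C_1,C_2>0$, and let $n\to\infty$ with $1\le r=o(n)$ and $1\le m\le c_1nr$. With probability tending to one, no estimator satisfies*

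$$\|\hat\Sigma-\Sigma\|_F\le C_1\frac{\|\Sigma-\Sigma_r\|_*}{\sqrt r}+C_2\frac{\epsilon_1}{m}\tag{8}$$

*for all $\Sigma\succeq0$, all $\epsilon_1\ge0$ and all $\|\eta\|_1\le\epsilon_1$.*

These theorems have the following consequences.

1. **A complete characterization.** If $|z|$ is constant, then $e_1e_1^\top$ and $e_2e_2^\top$ have the same measurements. Hence, for a centered law, the guarantee (8) of [1] holds from $O(nr)$ measurements if and only if $\mathbb Ez^2<\infty$ and $|z|$ is not almost surely constant.
2. **Exact recovery.** Without noise, all matrices of rank at most $r$ are recovered exactly. In particular, PhaseLift succeeds with $O(n)$ measurements for every law in Theorem 1, such as a normalized Student distribution with three degrees of freedom.
3. **Unknown noise level.** Program (6) satisfies (7) with $\epsilon_1=\|\eta\|_1$, and its failure probability is also exponentially small.

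*Remark 1.* Let $1\le q\le\infty$. If the programs use the $\ell_q$ norm and $\|\eta\|_q\le\epsilon_q$, all our upper bounds hold with $\epsilon_q/m^{1/q}$ in place of $\epsilon_1/m$. This follows from (12) below and Hölder's inequality.

### B. Recovery of Toeplitz Low-Rank Matrices

**Theorem 3.** *Assume (3). There are $c_0,c_1,C_2>0$, depending only on the law of $z$, with the following property. If $1\le r\le n$ and*

$$m\ge c_1\,r\log(en/r),$$

*then with probability at least $1-e^{-c_0m}$, uniform recovery of order $r$ holds on $\mathbb T^n$ with constant $C_2$.*

The lower bound applies even to the weaker guarantee of [1, Theorem 2], which covers exactly low-rank PSD matrices and $\ell_2$ noise.

**Theorem 4.** *Assume (3), and let $2\le r\le n$, $m\ge1$ and $C_2>0$. Suppose that with probability at least $1/2$ some estimator satisfies $\|\hat\Sigma-\Sigma\|_F\le C_2\epsilon_2/\sqrt m$ for all PSD $\Sigma\in\mathbb T^n$ of rank at most $r$, all $\epsilon_2\ge0$ and all $\|\eta\|_2\le\epsilon_2$. Then*

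$$m\ge\frac{c\,r\log(en/r)}{\log(2+C_2)}.$$

We note two consequences.

1. **Optimality.** By Remark 1, the convex programs attain the smallest possible order of $m$ for stable recovery at every rank $r\ge2$.
2. **A larger signal class.** Theorem 3 covers approximately low-rank and indefinite Toeplitz matrices. It needs no frequency separation and allows Rademacher entries.

### C. Extension to General Sensing Vectors

Let $\kappa,p\in(0,1]$. We say that $a$ satisfies the *small-ball condition* $\mathrm{SB}(\kappa,p)$ on $\mathcal V$ if

$$P\{|Q_H|\ge\kappa\|H\|_F\}\ge p$$

for every $H\in\mathcal V$ and every rank-one $H\in\mathbb S^n$.

**Theorem 5.** *Let $a$ be any random vector with $\mathbb Eaa^\top\preceq I$ that satisfies $\mathrm{SB}(\kappa,p)$ on a subspace $\mathcal V\subseteq\mathbb S^n$. If $1\le r\le n$ and $m\ge C\kappa^{-4}p^{-8}nr$, then with probability at least $1-e^{-p^2m/128}$, uniform recovery of order $r$ holds on $\mathcal V$ with $C_2=384/(\kappa p^2)$.*

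*Remark 2.* Suppose $a\in\mathbb C^n$ has $\mathbb Eaa^*\preceq I$ and satisfies the small-ball bound for all Hermitian matrices. Multiply $a$ by an independent uniform phase, which leaves the measurements unchanged, and identify $\mathbb C^n$ with $\mathbb R^{2n}$. The Hermitian matrices become a subspace of $\mathbb S^{2n}$, with each eigenvalue repeated twice, and $\mathrm{SB}(\kappa/2,p/2)$ holds on it. Theorem 5 with $(2n,2r)$ then gives the complex version. The ensembles of [2, Theorems 1 and 2] satisfy these hypotheses by the Paley–Zygmund estimates in that paper.

**Table I. Comparison with earlier guarantees.**

| Structure | Result | Entries | Measurements |
|---|---|---|---|
| Rank $r$ | [1] | sub-Gaussian | $nr$ |
| | [2] | $4+\delta$ moments | $nr$ |
| | Theorems 1, 2 | finite variance (necessary) | $nr$ |
| Toeplitz, rank $r$ | [1] | sub-Gaussian, $1<\mathbb Ez^4\le3$ | $r\log^{10}n$ |
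| | [3] | sub-Gaussian | $r\log^2n$ |
| | Theorems 3, 4 | finite variance | $r\log(en/r)$ (necessary) |

## III. Tail Transfer for Low-Rank Matrices

### A. The Tail Transfer Property

The analysis in [1] needs upper and lower isometry bounds. The analysis in [2] needs the spectral norm of a randomly signed sum of the matrices $a_ia_i^\top$. Both quantities are sensitive to a few very large sensing vectors. We work only with counts, which a single vector can change by at most one.

**Definition 1.** Let $s\ge1$ and $\delta\in(0,1)$. The sensing vectors have the *tail transfer property* $\mathrm{TTP}(s,\delta)$ on $\mathcal V$ if

$$P_m\{|Q_H|\ge t\}\ge P\{|Q_H|\ge3t\}-\delta$$

for all $t>0$ and all $H\in\mathcal V$ with $\|H\|_*\le t\sqrt s$.

By homogeneity, it suffices to consider $t=1$ and the set $\mathcal K=\{H\in\mathcal V:\|H\|_*\le\sqrt s\}$.

### B. Tail Transfer by Randomized Rounding

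We assign to each $H\in\mathcal K$ a random matrix $\tilde H$, independent of the sensing vectors, that takes values in a simpler set $\mathcal M\subseteq\mathbb S^n$. Writing $\tilde{\mathbb P}$ for probability over $\tilde H$, define

$$\psi_H(x)=\tilde{\mathbb P}\{|Q_{\tilde H}(x)-Q_H(x)|>1\},$$

$$\Psi=\sup_{H\in\mathcal K}P_m\psi_H,\qquad\Delta=\sup_{X\in\mathcal M}\big|(P_m-P)\{|Q_X|\ge2\}\big|.$$

All families used below are jointly Borel, so these suprema are measurable on the completed probability space.

**Lemma 1.** *(i) If $\mathbb E\Delta+2\mathbb E\Psi\le\delta/2$, then $\mathrm{TTP}(s,\delta)$ holds on $\mathcal V$ with probability at least $1-e^{-\delta^2m/2}$.*

*(ii) If $\mathcal M$ is a union of $J$ images of $\mathbb R^d$ under polynomial maps of degree at most two, then $\mathbb E\Delta\le C\sqrt{(d+\log J)/m}$ for every law $P$.*

*Proof.* See Appendix A. ∎

Rounding to Gaussian matrices of low rank gives the following.

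**Proposition 1.** *If $\mathbb Eaa^\top\preceq I$ and $m\ge C\delta^{-4}ns$, then $\mathrm{TTP}(s,\delta)$ holds on $\mathbb S^n$ with probability at least $1-e^{-\delta^2m/2}$.*

*Proof.* See Appendix B. ∎

### C. Proof of Theorems 1 and 5 via Tail Transfer

The next lemma converts tail transfer into recovery.

**Lemma 2.** *Suppose that $\mathbb Eaa^\top\preceq I$, and that $\mathrm{SB}(\kappa,p)$ and $\mathrm{TTP}(s,\delta)$ hold on $\mathcal V$ with*

$$s=\frac{192^2\,r}{\kappa^4p^4},\qquad\delta=\frac p8.\tag{9}$$

*Then uniform recovery of order $r$ holds on $\mathcal V$ with $C_2=384/(\kappa p^2)$.*

*Proof.* See Appendix C. ∎

Theorem 5 follows from Lemma 2 and Proposition 1 with the parameters (9). Theorem 1 follows from Theorem 5 and the next lemma.

**Lemma 3.** *Assume (3). There are $\kappa,p\in(0,1]$, depending only on the law of $z$, such that $\mathrm{SB}(\kappa,p)$ holds on $\mathbb T^n$ for all $n$. If $\mathbb P\{|z|=1\}<1$, the same is true on $\mathbb S^n$.*

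*Proof.* See Appendix D. ∎

## IV. Tail Transfer for Toeplitz Matrices

For Toeplitz matrices we round to sparse combinations from a dictionary of size $O(n)$. The factor $\log(en/r)$ comes from counting the possible supports.

### A. Construction of a Flat Dictionary

For $1\le b\le n$, let $S_b=\{1,\dots,b\}\cup\{n-b+1,\dots,n\}$. Call $D\in\mathbb S^n$ *flat* if, for some $b$, it is supported on $S_b\times S_b$ and its entries have modulus at most $1/(2b)$.

**Lemma 4.** *There are $L\le16n$ flat matrices $D_1,\dots,D_L$ such that every $H\in\mathbb T^n$ can be written as $H=\sum_k\lambda_kD_k$, where $\lambda$ depends linearly on $H$ and $\|\lambda\|_1\le34\|H\|_*$.*

*Proof.* See Appendix E. ∎

On one event of large probability, every flat quadratic form is sub-exponential, even though $z$ has only two moments.

**Lemma 5.** *Assume (3), let $K\ge4$, and put*

$$G=\{x\in\mathbb R^n:\|x_{S_b}\|_2^2\le2Kb\ \text{ for all }1\le b\le n\}.$$

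*Then $P(G^c)\le2/K$. Moreover, with $B=CK\ge1$, every flat $D$ satisfies*

$$\mathbb E\exp\big(2|Q_D(a)|\mathbf 1_G(a)/B\big)\le2.$$

*Proof.* See Appendix F. ∎

**Proposition 2.** *Assume (3). If $m\ge C\delta^{-5}s\log(e+n/s)$, then $\mathrm{TTP}(s,\delta)$ holds on $\mathbb T^n$ with probability at least $1-e^{-\delta^2m/2}$.*

*Proof.* See Appendix G. ∎

### B. Proof of Theorem 3

Take $\kappa,p$ from Lemma 3 and $s,\delta$ from (9). Since $r\le s$ and $r\le n$,

$$s\log(e+n/s)\le2(s/r)\,r\log(en/r).$$

Both $s/r$ and $\delta$ depend only on the law of $z$. Proposition 2 therefore applies when $c_1$ is large enough, and Lemma 2 gives the theorem. ∎

## V. Conclusions and Future Work

Finite variance is the exact tail condition for the low-rank guarantee of [1], and $r\log(en/r)$ is the exact order of its Toeplitz sampling requirement. Several questions remain.

- Theorems 2 and 4 concern stable recovery. They do not determine what is needed for exact recovery of exactly low-rank matrices from noiseless data.
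- We have not optimized the powers of $\kappa$ and $p$ in Theorem 5.
- The exact tail conditions for the sparse models of [1] are not determined here. The results of [15] for linear measurements suggest that they are more restrictive.

## Appendix A: Proof of Lemma 1

(i) For every $x$ and every $H\in\mathcal K$, the triangle inequality gives

$$\mathbf 1\{|Q_H(x)|\ge3\}-\psi_H(x)\le\tilde{\mathbb P}\{|Q_{\tilde H}(x)|\ge2\}\le\mathbf 1\{|Q_H(x)|\ge1\}+\psi_H(x).$$

By Fubini's theorem, the $P$-average and the $P_m$-average of the middle term differ by at most $\Delta$. Also $P\psi_H=\mathbb EP_m\psi_H\le\mathbb E\Psi$. Hence

$$Z:=\sup_{H\in\mathcal K}\big(P\{|Q_H|\ge3\}-P_m\{|Q_H|\ge1\}\big)\le\Delta+\Psi+\mathbb E\Psi,$$

so $\mathbb EZ\le\delta/2$. Changing one sensing vector changes $Z$ by at most $1/m$. The bounded differences inequality gives $\mathbb P\{Z>\delta\}\le e^{-\delta^2m/2}$.

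(ii) We use Warren's bound in the following form [22, Corollary 2.1]: $k\ge d$ real polynomials of degree at most two in $d$ variables realize at most $(16ek/d)^d$ sign vectors in $\{-,0,+\}^k$.

Suppose that the sets $\{|Q_X|\ge2\}$, $X\in\mathcal M$, shatter points $x_1,\dots,x_N$ with $N\ge d$. On each of the $J$ images, membership is determined by the signs of the $2N$ polynomials $Q_X(x_j)\pm2$. Thus $2^N\le J(32eN/d)^d$, which forces $N\le C(d+\log J)$.

For a class of sets of VC dimension at most $v$, the expected supremum of $|P_m-P|$ is at most $C\sqrt{v/m}$ [23, Theorem 8.3.23]. The claim follows. ∎

## Appendix B: Proof of Proposition 1

Let $R=\lceil2048s/\delta^2\rceil$, and let $\mathcal M$ consist of all matrices $\sum_{l\le R}(u_lu_l^\top-v_lv_l^\top)$ with $u_l,v_l\in\mathbb R^n$. Lemma 1(ii) gives $\mathbb E\Delta\le C\sqrt{nR/m}$.

For $H\in\mathcal K$, take independent vectors $u_l\sim\mathcal N(0,H_+)$ and $v_l\sim\mathcal N(0,H_-)$, and set

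$$\tilde H=\frac1R\sum_{l\le R}(u_lu_l^\top-v_lv_l^\top)\in\mathcal M.$$

For fixed $x$, the variable $Q_{\tilde H}(x)$ has mean $Q_H(x)$ and variance

$$\frac2R\big(Q_{H_+}(x)^2+Q_{H_-}(x)^2\big)\le Q_N(x)^2,\qquad N:=\sqrt{2/R}\,(H_++H_-).$$

Chebyshev's inequality gives $\psi_H\le\min\{1,Q_N^2\}\le\min\{1,Q_N\}$. Note that $\operatorname{Tr}N\le\sqrt{2s/R}$.

We bound the empirical average of this error by a second rounding. Let $w\sim\mathcal N(0,N)$. Then $(w^\top x)^2$ has the law of $Q_N(x)g^2$ with $g$ standard normal. Since $\mathbb P\{|g|\ge1\}>1/4$,

$$\psi_H(x)\le4\,\mathbb E_w\min\{1,(w^\top x)^2\}.\tag{10}$$

For every $w$ and $\tau>0$, the matrix $2ww^\top/\tau$ lies in $\mathcal M$. Therefore

$$\frac1m\sum_i\min\{1,(w^\top a_i)^2\}=\int_0^1P_m\{Q_{ww^\top}\ge\tau\}\,d\tau\le PQ_{ww^\top}+\Delta\le\|w\|_2^2+\Delta.\tag{11}$$

Since $\mathbb E\|w\|_2^2=\operatorname{Tr}N$, inequalities (10) and (11) give $\Psi\le4\sqrt{2s/R}+4\Delta$. Hence

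$$\mathbb E\Delta+2\mathbb E\Psi\le9\,\mathbb E\Delta+8\sqrt{2s/R}\le C\sqrt{nR/m}+\delta/4.$$

This is at most $\delta/2$ when $m\ge C\delta^{-4}ns$. Lemma 1(i) completes the proof. ∎

## Appendix C: Proof of Lemma 2

Put $H=\hat\Sigma-\Sigma\in\mathcal V$, $\sigma=\|\Sigma-\Sigma_r\|_*$ and $\theta=\kappa p^2/32$. We may assume $H\ne0$. Each program gives $\|\mathcal A(H)\|_1\le2\epsilon_1$, so it suffices to prove

$$\|H\|_F\le\max\Big\{\frac\sigma{\sqrt r},\ \frac{192}{\kappa p^2}\cdot\frac{\|\mathcal A(H)\|_1}m\Big\}.\tag{12}$$

*Step 1: A sufficient condition.* We show that (12) holds whenever

$$\theta\|H\|_*\le\sqrt r\|H\|_F+\sigma.\tag{13}$$

Let $t=\kappa\|H\|_F/3$. By (9), $t\sqrt s=2\sqrt r\|H\|_F/\theta$. If $\|H\|_*>t\sqrt s$, then (13) gives $\|H\|_F\le\sigma/\sqrt r$. Otherwise TTP and SB give

$$\frac{\|\mathcal A(H)\|_1}m\ge t\,P_m\{|Q_H|\ge t\}\ge\frac{7\kappa p}{24}\|H\|_F.$$

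In either case (12) holds.

*Step 2: Program (5).* Let $\Pi$ project onto the span of the $r$ eigenvectors that define $\Sigma_r$, and let $\Pi'=I-\Pi$. Passing to diagonal blocks does not increase the nuclear norm, so

$$\|\Sigma\|_*\ge\|\hat\Sigma\|_*\ge\|\Sigma_r\|_*-\|\Pi H\Pi\|_*+\|\Pi'H\Pi'\|_*-\sigma.$$

Thus $\|\Pi'H\Pi'\|_*\le\sqrt r\|H\|_F+2\sigma$. The matrix $H-\Pi'H\Pi'$ has rank at most $2r$ and Frobenius norm at most $\|H\|_F$. Hence $\|H\|_*\le(1+\sqrt2)\sqrt r\|H\|_F+2\sigma$, which implies (13).

*Step 3: Programs (4) and (6).* Here $\Sigma\succeq0$ and $-H\preceq\Sigma$. By eigenvalue monotonicity, the eigenvalues of $H_-$ beyond the $r$ largest sum to at most $\sigma$. Therefore

$$\operatorname{Tr}H_-\le\sqrt r\|H\|_F+\sigma.$$

If $\operatorname{Tr}H_-\ge\theta\|H\|_*$, then (13) holds and we are done.

Otherwise, rescale so that $\|H\|_*=1$. Then $\operatorname{Tr}H_-<\theta$ and $\operatorname{Tr}H_+\ge1/2$. Take a spectral decomposition $H_+=\sum_k\lambda_ku_ku_k^\top$ and put

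$$U=\frac1{\operatorname{Tr}H_+}\sum_k\lambda_k\mathbf 1\{(u_k^\top a)^2\ge\kappa\}.$$

The rank-one case of SB gives $\mathbb EU\ge p$. Since $Q_{H_+}(a)\ge\kappa U/2$, implication (2) yields $P\{Q_{H_+}\ge\kappa p/4\}\ge p/2$. Markov's inequality gives $P\{Q_{H_-}\ge\kappa p/8\}\le8\theta/(\kappa p)=p/4$. Hence

$$P\{|Q_H|\ge\kappa p/8\}\ge p/4.$$

Apply TTP with $t=\kappa p/24$, which is allowed because $t\sqrt s\ge1$. We obtain $\|\mathcal A(H)\|_1/m\ge tp/8=\kappa p^2/192$. Since $\|H\|_F\le1$, this proves (12). ∎

## Appendix D: Proof of Lemma 3

We use hypercontractivity on finite product spaces [24, Theorem 10.21]. If every atom of each factor has probability at least $\lambda$, and $f$ is a sum of functions of at most two coordinates each, then $\mathbb Ef^4\le81\lambda^{-2}(\mathbb Ef^2)^2$. The Paley–Zygmund inequality then gives

$$\mathbb P\{|f|\ge\tfrac12(\mathbb Ef^2)^{1/2}\}\ge\lambda^2/144.\tag{14}$$

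Let $x$ have independent, finitely valued coordinates with means $\mu_j$ and variances $\sigma_j^2$. Put $\beta_j=2\sum_{l\ne j}H_{jl}\mu_l$. Up to an additive constant, $Q_H(x)$ is the sum of the uncorrelated terms $H_{jj}x_j^2+\beta_jx_j$ and $2H_{jl}(x_j-\mu_j)(x_l-\mu_l)$, $j<l$. Therefore

$$\operatorname{Var}Q_H(x)=\sum_j\operatorname{Var}(H_{jj}x_j^2+\beta_jx_j)+2\sum_{j\ne l}H_{jl}^2\sigma_j^2\sigma_l^2.\tag{15}$$

*Case 1: $z$ takes two values.* By (3) and (15),

$$\mathbb EQ_H(a)^2=(\operatorname{Tr}H)^2+\operatorname{Var}(z^2)\sum_jH_{jj}^2+2\sum_{j\ne l}H_{jl}^2.$$

This is at least $\min\{2,\operatorname{Var}(z^2)\}\|H\|_F^2$, and $\operatorname{Var}(z^2)>0$ unless $|z|=1$ almost surely. If $H$ is Toeplitz or of rank one, its diagonal entries share a sign. Then $(\operatorname{Tr}H)^2\ge\sum_jH_{jj}^2$, and the expression is at least $\|H\|_F^2$ for every two-valued law. Both assertions follow from (14).

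*Case 2: the support of $z$ has at least three points.* Generate each coordinate of $a$ by drawing three independent copies of $z$ and selecting one uniformly. The three copies are distinct with positive probability. If $\xi$ is uniform on three distinct numbers, then $\operatorname{Var}\xi>0$ and $\min_\beta\operatorname{Var}(\xi^2+\beta\xi)>0$. Hence there are $\tau,\nu\in(0,1]$ such that, with probability $\nu$, the triple satisfies

$$\operatorname{Var}\xi\ge\tau,\qquad\min_\beta\operatorname{Var}(\xi^2+\beta\xi)\ge\tau^2.$$

Let $\zeta_j$ indicate this event for coordinate $j$, and let $\|H\|_F=1$. By (15), the variance of $Q_H(a)$ given the triples is at least $\tau^2U$, where

$$U=\sum_{j,l}H_{jl}^2\zeta_j\zeta_l\in[0,1],\qquad\mathbb EU\ge\nu^2.$$

By (2), $U\ge\nu^2/2$ with probability at least $\nu^2/2$. Applying (14) conditionally with $\lambda=1/3$ proves $\mathrm{SB}(\tau\nu/3,\ \nu^2/2592)$ on $\mathbb S^n$. ∎

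## Appendix E: Proof of Lemma 4

Index the diagonals of $H\in\mathbb T^n$ by their length, so that $H_{jl}=h(n-|j-l|)$. We call $h$ the *profile* of $H$. Let $\Gamma_{\alpha\beta}=H_{\alpha,n+1-\beta}$. Then $\|\Gamma\|_*=\|H\|_*$, and $\Gamma_{\alpha\beta}=h(\alpha+\beta-1)$ whenever $\alpha+\beta-1\le n$.

For each $\ell\in\{1,2,4,\dots\}$ with $\ell\le n$, define the sets of integers

$$T_\ell=\{t:\ell\le t<2\ell,\ t\le n\},\qquad I_\ell=\{\alpha:\ell/4<\alpha\le\min(2\ell,n)\}.$$

The sets $T_\ell$ partition $\{1,\dots,n\}$, and each index belongs to at most three of the $I_\ell$.

For $t\in T_\ell$, let $w_\ell(t)$ count the pairs $(\alpha,\beta)\in I_\ell^2$ with $\alpha+\beta-1=t$. There are $t$ such pairs of positive integers, and at most $\ell/2$ of them have a coordinate that is at most $\ell/4$. Hence

$$w_\ell(t)\ge\ell/2.\tag{16}$$

For each $4\ell$-th root of unity $\omega$, set

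$$c_{\ell,\omega}=\frac1{4\ell}\sum_{\alpha,\beta\in I_\ell}\Gamma_{\alpha\beta}\,\omega^{\alpha+\beta-1}.$$

All exponents lie in $\{1,\dots,4\ell-1\}$, so Fourier inversion gives

$$w_\ell(t)h(t)=\sum_\omega c_{\ell,\omega}\,\omega^{-t},\qquad t\in T_\ell.\tag{17}$$

If $\Gamma$ is replaced by $uv^\top$ with unit vectors $u,v$, then Cauchy–Schwarz and Parseval give $\sum_\omega|c_{\ell,\omega}|\le\|u_{I_\ell}\|_2\|v_{I_\ell}\|_2$. These bounds sum over $\ell$ to at most $3$. By linearity and the singular value decomposition,

$$\sum_{\ell,\omega}|c_{\ell,\omega}|\le3\|H\|_*.\tag{18}$$

The dictionary consists of the symmetric Toeplitz matrices with profiles

$$\frac{\operatorname{Re}\omega^t}{8w_\ell(t)}\qquad\text{and}\qquad\frac{\operatorname{Im}\omega^t}{8w_\ell(t)}$$

on $T_\ell$, and zero elsewhere. There are $\sum_\ell8\ell\le16n$ of them.

To see that they are flat, let $b=\min(2\ell,n)$. A diagonal of length at most $b$ lies in $S_b\times S_b$, and (16) bounds the entries by $1/(4\ell)\le1/(2b)$.

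Taking real parts in (17) expresses $H$ in this dictionary, with coefficients $8\operatorname{Re}c_{\ell,\omega}$ and $8\operatorname{Im}c_{\ell,\omega}$. By (18), their $\ell_1$ norm is at most $24\sqrt2\|H\|_*\le34\|H\|_*$. ∎

## Appendix F: Proof of Lemma 5

Write $a=(z_1,\dots,z_n)$. The averages $b^{-1}\sum_{j\le b}z_j^2$ form a nonnegative reversed martingale with mean one. By Doob's inequality, their maximum exceeds $K$ with probability at most $1/K$. The same holds for the coordinates in reverse order, so $P(G^c)\le2/K\le1/2$.

Let $D$ be flat with parameter $b$, and write $S=S_b$. Let $x,x'$ be independent, each distributed as $a$ conditioned on $G$, and let $\mu=\mathbb Ex$. The law of $x$ has density at most $2$ with respect to $P$. Thus $\mu\mu^\top\preceq\mathbb Exx^\top\preceq2I$, and $\|\mu\|_2^2\le2$. The vector $u=D\mu$ is supported on $S$, and flatness gives

$$u_j^2\le1/b,\qquad|Q_D(\mu)|\le2.$$

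Fix $d\in\mathbb R^n$ with $\|d_S\|_2^2\le8Kb$. Let $\varepsilon\circ d$ be obtained by multiplying its coordinates by independent random signs. Then

$$\mathbb E_\varepsilon Q_D(\varepsilon\circ d)^2=\Big(\sum_jD_{jj}d_j^2\Big)^2+2\sum_{j\ne l}D_{jl}^2d_j^2d_l^2\le48K^2,$$

$$\mathbb E_\varepsilon\big(u^\top(\varepsilon\circ d)\big)^2\le8K.$$

Bonami's inequality [24, Theorem 9.21] states that $\|f\|_{L^q}\le(q-1)\|f\|_{L^2}$ for $q\ge2$ and every polynomial $f$ of degree at most two in random signs.

We always have $\|(x-x')_S\|_2^2\le8Kb$, and the law of $(x,x')$ has density at most $4$ with respect to $P\otimes P$. Under $P\otimes P$, the difference has independent symmetric coordinates, so its law is invariant under random signs. The constraint on its norm is also invariant. Combining these facts gives, for $q\ge2$,

$$\|Q_D(x-x')\|_{L^q}\le14Kq,\qquad\|u^\top(x-x')\|_{L^q}\le2q\sqrt{8K}.$$

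Put $\bar x=x-\mu$. We have

$$\mathbb E_{x'}Q_D(x-x')=Q_D(\bar x)+\mathbb EQ_D(\bar x),\qquad\mathbb EQ_D(x-x')=2\,\mathbb EQ_D(\bar x).$$

Jensen's inequality now gives $\|Q_D(\bar x)\|_{L^q}\le21Kq$, and likewise $\|u^\top\bar x\|_{L^q}\le2q\sqrt{8K}$. Since $Q_D(x)=Q_D(\bar x)+2u^\top\bar x+Q_D(\mu)$,

$$\|Q_D(a)\mathbf 1_G(a)\|_{L^q}\le\|Q_D(x)\|_{L^q}\le CKq.$$

Expanding the exponential in its power series proves the claim. ∎

## Appendix G: Proof of Proposition 2

Take $K=48/\delta$, and let $G$ and $B$ be as in Lemma 5. Set

$$\rho=34\sqrt s,\qquad R=\lceil192B^2\rho^2/\delta\rceil,\qquad\gamma=B\rho/R.$$

Then $s\le R\le C\delta^{-3}s$.

*The rounding.* Let $\mathcal M$ be the set of linear combinations of at most $R$ dictionary elements. It is a union of $J=\binom Ld$ linear images of $\mathbb R^d$, where $d=\min(R,L)$. Moreover,

$$d+\log J\le CR\log(e+n/R)\le C\delta^{-3}s\log(e+n/s).$$

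Lemma 1(ii) and the assumption on $m$ give $\mathbb E\Delta\le\delta/4$.

For $H\in\mathcal K$, Lemma 4 gives $H=\sum_k\lambda_kD_k$ with $\|\lambda\|_1\le\rho$. Let $Y$ equal $\rho\operatorname{sign}(\lambda_k)D_k$ with probability $|\lambda_k|/\rho$, and zero with the remaining probability. Let $\tilde H\in\mathcal M$ be the average of $R$ independent copies of $Y$.

*The rounding error.* Fix $x$ and put $\xi=Q_Y(x)/R$. Then $Q_{\tilde H}(x)-Q_H(x)$ is a sum of $R$ independent copies of $\xi-\mathbb E\xi$. Split $\xi$ into $\xi\mathbf 1\{|\xi|\le1\}$ and $\xi\mathbf 1\{|\xi|>1\}$. Apply Chebyshev's inequality to the first centered sum and Markov's inequality to the second, each at level $1/2$. This gives

$$\psi_H(x)\le4R\,\mathbb E\min\{\xi^2,|\xi|\}.$$

Define the functions $V_k=|Q_{D_k}|\mathbf 1_G/B$ and $W_k=\min\{\gamma V_k^2,V_k\}$. If $x\in G$ and index $k$ is selected, then $|\xi|=\gamma V_k(x)$. Hence

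$$\psi_H\le\mathbf 1_{G^c}+4B\rho\sum_k\frac{|\lambda_k|}\rho W_k,\qquad\Psi\le P_m(G^c)+4B\rho\max_kP_mW_k.$$

Since $v^2\le e^v$ for $v\ge0$,

$$e^{W_k}\le1+W_ke^{W_k}\le1+\gamma V_k^2e^{V_k}\le1+\gamma e^{2V_k}.$$

Lemma 5 gives $Pe^{W_k}\le e^{2\gamma}$. By Jensen's inequality and independence,

$$\mathbb E\max_k\sum_iW_k(a_i)\le\log\sum_k\big(Pe^{W_k}\big)^m\le\log L+2\gamma m.$$

Consequently,

$$\mathbb E\Psi\le\frac2K+\frac{8B^2\rho^2}R+\frac{4B\rho\log L}m.$$

The first two terms are each at most $\delta/24$. So is the third once $m\ge C\delta^{-2}\sqrt s\log(16n)$. This follows from our assumption on $m$, because

$$\sqrt s\log(16n)\le\sqrt s\,\big(\log(16s)+\log(e+n/s)\big)\le Cs\log(e+n/s).$$

Thus $\mathbb E\Delta+2\mathbb E\Psi\le\delta/2$, and Lemma 1(i) applies. ∎

## Appendix H: Proof of Theorem 2

We show that a matrix of small nuclear norm nearly reproduces the measurements of

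$$H_0=(e_1e_2^\top+e_2e_1^\top)/2.$$

Fix $\theta>0$ with $\theta(1+C_1\sqrt{c_1}+2C_2)<1/\sqrt2$. The variable $Q_{H_0}(a_i)=a_{i1}a_{i2}$ is integrable and centered. By truncating and recentering, write it as $u_i+v_i$, where the $u_i$ are i.i.d. functions of $a_{i1}a_{i2}$ and

$$\mathbb Eu_i=0,\qquad|u_i|\le K,\qquad\mathbb E|v_i|\le\theta^2.$$

Here $K$ does not depend on $n$.

*Step 1: Nearly orthogonal features.* Let $N=\lfloor(n-2)/4\rfloor$. Split the $2N$ orthonormal vectors $(e_j-e_{j+1})/\sqrt2$, $j=3,5,\dots,4N+1$, into the columns of two matrices $U,V\in\mathbb R^{n\times N}$. Put

$$f_i=U^\top a_i,\qquad g_i=V^\top a_i,\qquad X_i=f_ig_i^\top.$$

The entries of all the $f_i$ and $g_i$ are i.i.d., symmetric and independent of $u=(u_i)_{i\le m}$. By Jensen's inequality they have infinite variance. The law of large numbers therefore gives $\|X_i\|_F/n\to\infty$ in probability.

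Write $\hat f_i=f_i/\|f_i\|_2$ and $\hat g_i=g_i/\|g_i\|_2$, with $0/0=0$. Symmetry and exchangeability give $\mathbb E\hat f_i\hat f_i^\top\preceq I/N$, and likewise for $\hat g_i$. Thus

$$\mathbb E\langle\hat f_i\hat g_i^\top,F\rangle^2\le N^{-2}$$

for every fixed $F$ with $\|F\|_F=1$. It follows that the projection of $\hat f_i\hat g_i^\top$ onto $\operatorname{span}\{X_l:l\ne i\}$ has expected squared norm at most $m/N^2$, which tends to zero. If $d_i$ is the distance from $X_i$ to this span, then

$$d_i/n\to\infty\quad\text{in probability}.\tag{19}$$

*Step 2: Fitting the measurements.* Let $\Lambda$ be the Gram matrix of the $X_i$. For $w\in\mathbb R^m$, the ridge regression identity reads

$$\Phi(w):=\min_F\Big\{\sum_i\big(w_i-\langle X_i,F\rangle\big)^2+n^2\|F\|_F^2\Big\}=n^2\,w^\top(\Lambda+n^2I)^{-1}w.$$

Taking $F=0$ shows that $\Phi(e_i)\le1$. If $d_i>0$, take $F$ to be $d_i^{-2}$ times the component of $X_i$ orthogonal to the other $X_l$. This shows that $\Phi(e_i)\le n^2/d_i^2$.

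The $u_i$ are independent, centered and independent of $\Lambda$. Hence (19) yields

$$\mathbb E\Phi(u)\le K^2m\,\mathbb E\min\{1,n^2/d_1^2\}=o(m).$$

By Markov's inequality, with probability at least $1-\theta-o(1)$ we have both $\Phi(u)\le\theta^2m$ and $\|v\|_1\le\theta m$. On this event, let $F$ attain $\Phi(u)$ and put

$$E=(UFV^\top+VF^\top U^\top)/2.$$

Then $Q_E(a_i)=\langle X_i,F\rangle$. For large $n$,

$$\|E\|_F\le\frac{\theta\sqrt m}n\le\theta,\qquad\|E\|_*\le\sqrt n\|E\|_F\le\theta\sqrt{c_1r},$$

$$\|\mathcal A(H_0-E)\|_1\le\sqrt{m\Phi(u)}+\|v\|_1\le2\theta m.$$

*Step 3: Two indistinguishable covariances.* Define the PSD matrices

$$\Sigma=(H_0)_++E_-,\qquad\Sigma'=(H_0)_-+E_+.$$

Their difference is $H_0-E$. Since $(H_0)_\pm$ have rank one,

$$\|\Sigma-\Sigma_r\|_*+\|\Sigma'-\Sigma'_r\|_*\le\|E\|_*.$$

The vector $y=\mathcal A(\Sigma+\Sigma')/2$ is a valid observation of either matrix with $\epsilon_1=\theta m$. If an estimator satisfied (8) for both, then

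$$1/\sqrt2-\theta\le\|\Sigma-\Sigma'\|_F\le C_1\sqrt{c_1}\,\theta+2C_2\theta,$$

contradicting the choice of $\theta$. Since $\theta$ can be arbitrarily small, the probability of failure tends to one. ∎

## Appendix I: Proof of Theorem 4

For $n\le32$ the claim follows from $m\ge1$. Assume $n\ge33$, and set

$$N=\lfloor(n-1)/2\rfloor,\qquad k=\min\{\lfloor r/2\rfloor,\lfloor N/16\rfloor\}.$$

For $f=1,\dots,N$, the Toeplitz matrices

$$(\Pi_f)_{jl}=\frac2n\cos\frac{2\pi f(j-l)}n$$

are mutually orthogonal projections of rank two.

By [21, Lemma 10.12], there is a family $\mathcal F$ of at least $(N/4k)^{k/2}$ subsets of $\{1,\dots,N\}$, each of size $k$, whose pairwise intersections have size less than $k/2$. For $S\in\mathcal F$, put

$$\Sigma_S=(2k)^{-1/2}\sum_{f\in S}\Pi_f.$$

These PSD Toeplitz matrices have rank at most $r$, unit Frobenius norm, a common diagonal and pairwise distances greater than one.

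Let $\Sigma_S^\circ$ be $\Sigma_S$ with its diagonal set to zero. By (3),

$$\mathbb E\|\mathcal A(\Sigma_S^\circ)\|_2^2=2m\|\Sigma_S^\circ\|_F^2\le2m.$$

With probability at least $3/4$, the average of $\|\mathcal A(\Sigma_S^\circ)\|_2^2$ over $\mathcal F$ is therefore at most $8m$. Fix sensing vectors for which this holds and the estimator exists. At least half of the points $\mathcal A(\Sigma_S^\circ)$ then lie in the ball of radius $4\sqrt m$ in $\mathbb R^m$.

For $S\ne S'$, apply the estimator to the midpoint of $\mathcal A(\Sigma_S)$ and $\mathcal A(\Sigma_{S'})$, with $\epsilon_2$ equal to half their distance. This gives

$$1<\|\Sigma_S-\Sigma_{S'}\|_F\le\frac{C_2}{\sqrt m}\|\mathcal A(\Sigma_S^\circ)-\mathcal A(\Sigma_{S'}^\circ)\|_2.$$

Comparing volumes yields $|\mathcal F|/2\le(1+8C_2)^m$, and hence

$$m\log(2+16C_2)\ge\frac k2\log\frac N{4k}.$$

Since $k\ge r/96$ and $N/(4k)\ge\max\{4,n/(6r)\}$, the theorem follows. ∎
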